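# Open chiral Potts chains from the cyclic 6-vertex reflection algebra: local Hamiltonians and exact surface energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillet, Niccoli and Pezelier characterized the spectrum of the open Bazhanov–Stroganov transfer matrix and left open the construction of local Hamiltonians commuting with it. We construct such Hamiltonians for almost every pair of non-diagonal $K$-matrices, in suitable cyclic representations. They are homogeneous $N$-state chiral Potts chains with explicit one-site boundary terms. For a Hermitian family with a continuously variable boundary field, we then take the thermodynamic limit. We obtain the ground state energy and the free energy of the associated lattice strip, surface terms included, with exponentially small error. This holds for every $N$ and every modulus $0<k'<1$, without any hypothesis on analyticity or on Bethe roots. For $N\ge3$, the energy of a fixed wall has critical exponent $(N+2)/2N$.

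## 1 Introduction

The Ising model in a boundary field [1] is the basic exactly solved example of surface critical behaviour. The chiral Potts model [2] is an integrable $N$-state generalization of the Ising model, and its bulk free energy has long been known [3]. Much less is known about its boundaries. Baxter treated the superintegrable case with special boundary rows [4]. Zhou studied two related non-chiral models under analyticity assumptions and observed that fixed boundary spins are compatible with the star-triangle relation. He postponed the chiral model because it has no difference property [5].

The natural algebraic setting is Sklyanin's reflection algebra [6] with the cyclic Lax operator of Bazhanov and Stroganov [7]. Maillet, Niccoli and Pezelier [8,9] diagonalized its transfer matrix by separation of variables, for generic inhomogeneous parameters. Among the remaining problems, [9] lists the construction of local Hamiltonians and the homogeneous and thermodynamic limits. The first is also taken up in the thesis [10], which we could not consult; as far as we know, its explicit results concern diagonal $K$-matrices and particular models. For non-compact rational chains, general boundary Hamiltonians, reflection operators and $Q$-operators are available [11,12,13]. The cyclic case has an additional obstruction: intertwiners change the values of the central elements.

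We address these three problems. Theorem 3.1 gives nearest-neighbour Hamiltonians for general $K$-matrices. To describe the simplest ones, let $\omega=e^{2\pi i/N}$, let $X_j$ shift the spin $n_j\in\mathbb Z_N$, and put
$$h_\varphi(U)=\frac1{\cos\varphi}\sum_{n=1}^{N-1}\frac{e^{i(2n-N)\varphi/N}}{\sin(\pi n/N)}\,U^n .$$
With $n_{L+1}=0$, the Hamiltonian
$$H=-\sum_{j=1}^L\big[h_0(X_j)+h_\varphi(\omega^{n_{j+1}-n_j})\big]-\tfrac12\big[h_{\varphi_1}(\omega^{n_1})+h_{\varphi_2}(\omega^{n_1})\big]\tag{1.1}$$
commutes with the boundary transfer matrix whenever $\tan\varphi_1+\tan\varphi_2=2\tan\varphi$. Its bulk is the chiral Potts chain of modulus $k'=\cos\varphi$, with chiral bonds and a non-chiral transverse field. Theorem 5.1 determines its ground state energy, and the free energy of the associated two-dimensional strip. The bulk free energy is a case of the quantity computed in [3]. The surface terms are, to our knowledge, new.

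Several tools are borrowed. Factorized Lax operators and the permutation of their parameters come from [14], and the bulk intertwiner from [15]. Our boundary intertwiner and triangularity argument are trigonometric counterparts of those in [12,13]. The idea that a cyclic model lives on a classical background is due to [16]. The functional relations are modelled on the periodic ones [17,3], and the auxiliary function of Section 5 is of the kind used in [18].

Section 2 fixes notation and Section 3 constructs the Hamiltonians. Section 4 introduces the $Q$-operator and its functional equations. Section 5 treats the thermodynamic limit. Appendices A and B contain the proofs of the inversion identity and of the main estimate.

## 2 Cyclic representations of the reflection algebra

Let $N\ge2$ and $\eta=\pi l/2N$, with $l$ coprime to $N$. Put $q=e^{2i\eta}$. Each of $L\geq2$ sites carries a variable $z$ and a shift $V=e^{ip}$, with $Vz=(z+\eta)V$. The operators $Z=e^{2iz}$ and $X=V^2$ satisfy $XZ=q^2ZX$. A cyclic representation is specified by nonzero values of the central elements $Z_j^N,X_j^N$.

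In the auxiliary space put $|z\rangle=(e^{-iz},e^{iz})^t$ and $\langle z|=(e^{iz},-e^{-iz})/2i$. Then
$$\langle x|y\rangle=\sin(x-y),\qquad \sum_{\epsilon=\pm1}\epsilon\,|z+\epsilon\theta\rangle\langle z-\epsilon\theta|=-\sin2\theta .\tag{2.1}$$
The Lax operator is
$$\mathcal L(u,v)=\sum_\epsilon\epsilon\,|z+\epsilon u\rangle V^\epsilon\langle z-\epsilon v|=\begin{pmatrix}\sin(p+\eta-u-v)&-Z^{-1}\sin(p-\eta-u+v)\\ Z\sin(p+\eta+u-v)&-\sin(p-\eta+u+v)\end{pmatrix}.\tag{2.2}$$
Given parameters with $a_1+a_2=a_3+a_4$, define $K(u)$ by
$$2\langle x|K(u)|y\rangle=\cos(a_1-a_2)\sin(2u-x+y)+\cos(a_3-a_4)\sin(2u+x-y)-\sin4u\,\cos(x+y-a_1-a_2).$$
Let $K'$ be obtained by exchanging $(a_1,a_2)$ with $(a_3,a_4)$. Put $\varpi_+(z)=\sin(z-a_1)\sin(z-a_2)$ and $\varpi_-(z)=\sin(z-a_3)\sin(z-a_4)$. Then
$$\langle z\mp u|K(u)|z\pm u\rangle=\sin4u\;\varpi_\pm(z),\qquad\langle x|K'|y\rangle=\langle y|K|x\rangle .\tag{2.3}$$
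Let $K_-$ and $K_+$ have parameters $a_i$ and $b_i$ respectively. The transfer matrix is
$$\mathcal T(u)=\operatorname{tr}\big[K_+(u-\eta)\,\mathcal L_L\cdots\mathcal L_1\,K_-(u)\,\mathcal L_1\cdots\mathcal L_L\big],\qquad\mathcal L_j=\mathcal L_j(u,u).\tag{2.4}$$

Up to a constant, this is the transfer matrix of [9] with all spectral inhomogeneities equal. The spectral parameter there is $\lambda=e^{i(\eta-2u)}$, the Weyl generators are proportional to $Z^{-1}$ and $V$, and
$$e^{\tau_-}=ie^{-i(a_1+a_2)},\qquad\zeta_-=-2i\kappa_-\cos(a_1-a_2),\qquad\zeta_-^{-1}=-2i\kappa_-\cos(a_3-a_4).$$
The same holds for $K_+$, so all $K$-matrices with $\kappa_\pm\ne0$ occur. By [6] and [9, Prop. 2.1],
$$[\mathcal T(u),\mathcal T(v)]=0,\qquad\mathcal T(u)=\mathcal T(\eta-u).\tag{2.5}$$
These are Laurent polynomial identities in $q^{1/2}$, so they hold for even $N$ as well.

## 3 Local Hamiltonians for general boundary conditions

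Define
$$t(w)=-\cot N(w+\eta),\qquad h(w)=(1-it(w))\sum_{n=1}^{N-1}\frac{e^{2inw}}{\sin2n\eta}.$$
The function $t$ is odd and depends only on $e^{2iNw}$. The function $h$ is even, and a geometric sum gives
$$h(w+\eta)-h(w-\eta)=-2\cot w-2t(w+\eta).\tag{3.1}$$
For an end site and the adjacent $K$-matrix, put
$$e^{2i\tilde p}=\frac{\varpi_+(z+\eta)}{\varpi_-(z+\eta)}X,\qquad w_{1,2}=\frac{1+it(\tilde p)}4,\qquad w_{3,4}=\frac{1-it(\tilde p)}4,$$
$$H^\partial=\frac{h(\tilde p)-h(p)}2+\sum_{i=1}^4w_i\,h(z-a_i),\qquad J=\sum_{i=1}^4w_i\,t(z-a_i).$$
The subscript $-$ refers to site $1$ and the $a_i$, and the subscript $+$ to site $L$ and the $b_i$. All the $t$'s are central. We consider representations in which they are finite and the $\varpi_\pm(z+\eta)$ are invertible.

**Theorem 3.1.** *Suppose that*
$$\begin{gathered}t(p_j)=0\quad(1<j<L),\qquad t(p_j)+t(\tilde p_j)=0\quad(j=1,L),\\ J_-=t(z_2-z_1)=\dots=t(z_L-z_{L-1})=-J_+ .\end{gathered}\tag{3.2}$$
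*Then $\mathcal T(u)$ commutes, for all $u$, with*
$$H=-\sum_{j=1}^Lh(p_j)-\sum_{j=1}^{L-1}h(z_{j+1}-z_j)-H^\partial_--H^\partial_+ .$$
*For every $L\ge2$ and almost every pair $K_\pm$, representations satisfying (3.2) exist. The operator $H$ is Hermitian if the $z_j,p_j$ are real, $(a_3,a_4)=(\bar a_1,\bar a_2)$ and $(b_3,b_4)=(\bar b_1,\bar b_2)$.*

The proof uses solutions of
$$\frac{F_\theta(w+\eta)}{F_\theta(w-\eta)}=\frac{\sin(w-\theta)}{\sin(w+\theta)},\qquad\frac{\Phi_\theta(z+\eta)}{\Phi_\theta(z-\eta)}=\frac{\varpi_-(z-\theta)}{\varpi_+(z+\theta)} .\tag{3.3}$$
The first equation is invariant under $w\to-w$.

**Lemma 3.1.** *The following identities hold, with dots denoting unchanged parameters:*
$$\mathcal L_1(\cdot,v)\mathcal L_2(u,\cdot)\,F_{u-v}(z_1-z_2)=F_{u-v}(z_1-z_2)\,\mathcal L_1(\cdot,u)\mathcal L_2(v,\cdot),\tag{3.4}$$
$$\mathcal L(u,v)\,F_{v-u}(p)=F_{v-u}(p)\,\mathcal L(v,u),\tag{3.5}$$
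$$\mathcal L(\cdot,u-\theta)K(u)\mathcal L(u+\theta,\cdot)\,\Phi_\theta(z)=\Phi_\theta(z)\,\mathcal L(\cdot,u+\theta)K'(u)\mathcal L(u-\theta,\cdot).\tag{3.6}$$
*In (3.5), $F_{v-u}(p)$ may be replaced by convolution with $F_{\eta+u-v}$ whenever summation by parts is allowed.*

*Proof.* In (3.4) the outer ket and bra commute with $F$. Between them stands $V_1^\epsilon\sin(z_1-z_2-\epsilon v-\epsilon'u)V_2^{\epsilon'}$. For $\epsilon'=\epsilon$ this commutes with $F$ and is symmetric in $u,v$. For $\epsilon'=-\epsilon$ the required identity is (3.3).

In (3.6) the middle factor is $V^\epsilon\langle z-\epsilon(u-\theta)|K|z+\epsilon'(u+\theta)\rangle V^{\epsilon'}$. For $\epsilon'=-\epsilon$ use the second relation in (2.3). For $\epsilon'=\epsilon$ use the first, together with (3.3).

In both versions of (3.5), the diagonal entries agree because in (2.2) they are functions of $p$, symmetric in $u,v$. Each off-diagonal entry reduces to (3.3). ∎

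*Proof of Theorem 3.1.* We first leave the centre unspecialized and work in the skew field generated by the $Z_j,X_j$. Conjugation by $F_\theta$ or $\Phi_\theta$ involves only the ratios (3.3), so it is an automorphism of this field.

Let $\mathfrak d_w=\partial_\theta\operatorname{Ad}F_\theta(w)|_{\theta=0}$. This derivation multiplies a monomial that shifts $w$ by $2\eta$ by the factor $2\cot(w+\eta)$. Hence (3.1) gives
$$\mathfrak d_w=\operatorname{ad}h(w)+\eta^{-1}t(w)\operatorname{ad}w,\tag{3.7}$$
where $\operatorname{ad}z$ and $\operatorname{ad}p$ are the derivations $X\mapsto-2\eta X$ and $Z\mapsto2\eta Z$.

Deform (2.4) by using $\mathcal L_j(u-\theta_{2j},u-\theta_{2j-1})$ in the first row and $\mathcal L_j(u+\theta_{2j-1},u+\theta_{2j})$ in the second. Write $\partial_i$ for $\partial/\partial\theta_i$ at $\theta=0$. Identities (3.4) and (3.5) exchange neighbouring $\theta$'s in both rows at once. Differentiating them gives
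$$(\partial_{2j}-\partial_{2j-1})\mathcal T=\mathfrak d_{p_j}\mathcal T,\qquad(\partial_{2j+1}-\partial_{2j})\mathcal T=\mathfrak d_{z_{j+1}-z_j}\mathcal T.\tag{3.8}$$

Next set $\theta_1=\theta_2=\theta$ and apply (3.6), (3.5), and (3.6) for $K'$. This gives
$$\mathcal T(\theta,\theta)=\operatorname{Ad}[\Phi_\theta F_{2\theta}(p_1)\Phi'_\theta]\,\mathcal T(-\theta,-\theta),$$
and $\operatorname{Ad}[\Phi_0\Phi_0']=1$. Differentiate, and eliminate $\partial_2$ with (3.8):
$$\partial_1\mathcal T=\mathfrak b_-\mathcal T,\qquad\mathfrak b=\tfrac12\big(\operatorname{Ad}\Phi_0\circ\mathfrak d_p\circ\operatorname{Ad}\Phi_0^{-1}-\mathfrak d_p\big)+\tfrac14\sum_{i=1}^4\mathfrak d_{z-a_i}.\tag{3.9}$$

For the other end, use the adjugate in the auxiliary space. We have $\operatorname{adj}\mathcal L(u,v)=-\mathcal L(\eta-v,\eta-u)$ and $\operatorname{adj}K(-u)=K(u)$. Transposing under the trace therefore writes $\mathcal T(u)$ as the transfer matrix of the reversed chain at $\eta-u$, with $\theta_i\to-\theta_{2L+1-i}$. Thus $-\partial_{2L}\mathcal T=\mathfrak b_+\mathcal T$. Adding all these relations,
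$$\Big(\mathfrak b_-+\mathfrak b_++\sum_j\mathfrak d_{p_j}+\sum_j\mathfrak d_{z_{j+1}-z_j}\Big)\mathcal T=0 .$$

Now $\operatorname{Ad}\Phi_0(X)=e^{2i\tilde p}$. Evaluating both sides on $Z$ and on $e^{2i\tilde p}$ shows that
$$\operatorname{Ad}\Phi_0\circ\operatorname{ad}p\circ\operatorname{Ad}\Phi_0^{-1}=\operatorname{ad}p+\tfrac{i\eta}2\big(\mathfrak d_{z-a_1}+\mathfrak d_{z-a_2}-\mathfrak d_{z-a_3}-\mathfrak d_{z-a_4}\big).$$
Inserting this and (3.7), we obtain
$$\begin{aligned}\eta[H,\mathcal T]=\Big\{&\sum_{1<j<L}t(p_j)\operatorname{ad}p_j+\sum_{j=1,L}\tfrac12\big(t(p_j)+t(\tilde p_j)\big)\operatorname{ad}p_j\\&+\sum_{j<L}t(z_{j+1}-z_j)\operatorname{ad}(z_{j+1}-z_j)+J_-\operatorname{ad}z_1+J_+\operatorname{ad}z_L\Big\}\mathcal T .\end{aligned}$$
All denominators can be taken central and nonzero in the representation, so this identity specializes to it. Under (3.2) the right side vanishes.

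For existence, note that $t(p)+t(\tilde p)=0$ expresses $X^{2N}$ as a rational function of $Z^N$, which tends to $1$ at $0$ and at $\infty$. On the branches where $t(p)\to0$,
$$J_-=i+\tfrac i2q^NZ_1^N\sum_je^{-2iNa_j}+O(Z_1^{2N}),\qquad-J_+=i+\tfrac i2q^NZ_L^{-N}\sum_je^{2iNb_j}+O(Z_L^{-2N}).$$
Assume both sums are nonzero. For small $U=(Z_{j+1}/Z_j)^N$, conditions (3.2) determine $Z_1^N$ and $Z_L^{-N}$ as algebraic functions of $U$ with simple zeros at $U=0$.

It remains to impose $Z_L^N=Z_1^NU^{L-1}$. After translating all $b_i$ by $s$, this reads $e^{2iNs}=\text{const}\cdot U^{L+1}(1+O(U))$. A nonconstant algebraic function takes all but finitely many values, and only finitely many points of its curve violate our finiteness conditions. This proves existence.

Under the reality conditions, $e^{2i\tilde p}$ is unitary, $w_3=\bar w_1$ and $\overline{h(w)}=h(\bar w)$. So $H$ is Hermitian. ∎

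## 4 $Q$-operator and functional equations

From now on $\eta=\pi/2N$, $0<\varphi<\pi/2$, $k=\sin\varphi$ and $k'=\cos\varphi$. We parametrize the boundary field by
$$\tan\varphi_{1,2}=(k\pm r)/k',\qquad|\operatorname{Re}\varphi_i|<\pi/2,\qquad r\in[0,\infty)\cup i[0,\infty).$$
The value $r=0$ is a fixed wall. Put $M=2L+2$, $\vartheta=\varphi/N$ and $\vartheta_{1,2}=\varphi_{1,2}/N$. Put also $\vartheta_i=\vartheta$ for $3\le i\le M$, and $\delta=\vartheta_1-\vartheta_2$.

Take $z_j=j\vartheta+2\eta n_j$, $X_j^N=1$, $a_i=a_{i+2}=\vartheta-\vartheta_i$ for $i=1,2$, and all $b_i$ equal to $b=(L+1)\vartheta$. Since $t(w)=\tan Nw$, conditions (3.2) hold and $H$ is (1.1). By Perron–Frobenius, $H$ has a simple ground state $\Omega$, which we take positive and normalized. Let $E_0$ be its energy.

In this case $K=2\sin2u\;\mathsf k$, where $\mathsf k$ is even in $u$ and $\langle x|\mathsf k|y\rangle$ is symmetric. Moreover
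$$\langle z-u|\mathsf k_-(u)|z+u\rangle=\cos2u\;\varpi_+(z),\qquad\mathsf k_-(u)^2=-\tfrac14\sin(2u+\delta)\sin(2u-\delta).\tag{4.1}$$
The same holds for $\mathsf k_+$ with $\delta=0$. Let $\tau(u)$ denote (2.4) with $\mathsf k_\pm$ in place of $K_\pm$, and also its eigenvalue on $\Omega$.

### 4.1 Baxter's equation

A rapidity is a point $P=(x,y)$ of the curve
$$\cot Nx=\frac{k+\gamma}{k'},\qquad\cot Ny=\frac{k-\gamma}{k'} .$$
Put $\mu=(x-y)/2$ and $\alpha=\eta-\mu$. Then $\cot2N\mu=(\gamma-\gamma^{-1})/2k'$. We write
$$P^j=(x,y-2j\eta),\qquad SP=(y,x),\qquad SP^j=S(P^j),\qquad P_0=(0,0).$$
Define weights on $\mathbb Z$ by $W_i(0)=\overline W(0)=1$ and
$$\frac{W_i(n)}{W_i(n-1)}=\frac{\sin(y+\vartheta_i+(2n-1)\eta)}{\sin(x+\vartheta_i+(2n-1)\eta)},\qquad\frac{\overline W(n)}{\overline W(n-1)}=\frac{\sin(x+2(n-1)\eta)}{\sin(y+2n\eta)} .$$
With $W=W_3$, set
$$\mathsf Q(P)_{n,n'}=\sum_{m_0,\dots,m_L\in\mathbb Z_N}W_1(m_0)W_2(m_0)\overline W(m_L)^2\prod_{j=1}^L\overline W(m_{j-1}-n_j)\overline W(m_{j-1}-n'_j)W(m_j-n_j)W(m_j-n'_j).\tag{4.2}$$
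Under $n\to n+N$, the functions $\overline W$, $W$ and $W_1W_2$ are multiplied by $\mathfrak m$, $\mathfrak m^{-1}$ and $\mathfrak m^{-2}$, where $\mathfrak m=-\sin Nx/\sin Ny$. So the summand is periodic in every spin.

Up to factors $\mathfrak m^{\pm n/N}$, which cancel in (4.2), $W$ and $\overline W$ are the chiral Potts weights of [2] with $x_p=1/y_p=e^{i(\vartheta-\eta)}$, $x_q=x_pe^{2ix}$ and $y_q=y_pe^{-2iy}$. Thus $\mathsf Q$ is the double-row transfer matrix of a chiral Potts strip with a field on its left side.

Introduce
$$g(y)=\prod_{i=1}^M\frac{\sin y}{\sin(y+\vartheta_i-\eta)},\qquad g^*(y)=\prod_{i=1}^M\frac{\sin y}{\sin(y+\vartheta_i+\eta)},$$
$$\rho_+(\mu)=\frac{(\sin2\mu)^{M-1}\cos2\alpha\,\sin(2\mu+\delta)\sin(2\mu-\delta)}{2\sin(2\alpha-2\mu)},\qquad\rho_-(\mu)=-\frac{(\sin2\alpha)^{M+1}\cos2\mu}{2\sin(2\alpha-2\mu)},$$
and put $\Delta_+=\rho_+g(y)$ and $\Delta_-=\rho_-/g(y+2\eta)$.

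**Proposition 4.1.** *Near $P_0$,*
$$\mathsf Q=1-\mu\Big(2H+\sum_{i=1}^Mh(\vartheta_i)\Big)+O(\mu^2).\tag{4.3}$$
*Moreover,*
$$\tau(\mu)\mathsf Q(P)=\Delta_+\mathsf Q(P^1)+\Delta_-\mathsf Q(P^{-1}),\qquad g(y)\,\mathsf Q(x,y-2\eta)=g^*(x)\,\mathsf Q(x+2\eta,y).\tag{4.4}$$

*Proof.* To first order, $x=\mu$, $y=-\mu$ and $\mathfrak m=1-2N\mu\tan\varphi$. By (3.1), $W(n)\mathfrak m^{n/N}=1+\mu[h(\vartheta+2\eta n)-h(\vartheta)]$ to this order, and similarly for $W_1W_2$. Also $\overline W(n)=\mu/\sin(\pi n/N)$ for $0<n<N$. This gives (4.3).

Now let $P$ be generic. Choose $G$ with $G(w+\eta)=\sin w\;G(w-\eta)$, and take $F_\theta(w)=G(w-\theta)/G(w+\theta)$. Then, using (2.1),
$$\sin(w\pm\theta)F_\theta(w\pm\eta)=F_{\theta-\eta}(w),\qquad\sum_\epsilon\epsilon\,|z+\epsilon\theta\rangle F_\theta(z-c+\epsilon\eta)=-\sin2\theta\,|c\rangle F_{\theta+\eta}(z-c).\tag{4.5}$$
The second identity also holds for bras. Define
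$$T=\prod_jF_\alpha(z_j-s_{j-1})F_\mu(z_j-s_j),$$
$$\Psi=F_\mu(s_0-a_1)F_\mu(s_0-a_2)F_\alpha(s_L-b)^2\prod_jF_\alpha(s_{j-1}-z'_j)F_\mu(s_j-z'_j),$$
where $s_j=(j+1)\vartheta+\frac{x+y}2+2\eta m_j$. Then (4.2) equals $\sum_sT\Psi$ divided by the value of $T\Psi$ at $n=n'=m=0$.

Under a sum of a periodic function of $s_L$, the operator $\mathcal L_{s_L}(2\mu,2\mu-\eta)$ acts as the scalar $\sin(2\alpha-2\mu)$, by (2.1). Insert it after the second row of $\tau(\mu)$. Move the parameter $2\mu$ to the left, using (3.4) and the convolution form of (3.5) alternately. Every summand stays periodic, since the argument of each weight stays in its coset of $2\eta\mathbb Z$. The result is
$$\sin(2\alpha-2\mu)\,\tau(\mu)\sum_sT\Psi={\sum_s}'\operatorname{tr}\Big\{[\mathcal L_{z_L}\cdots\mathcal L_{z_1}T]\;[\mathsf k_-\mathcal L_{s_0}(2\mu,\mu)\,\mathcal L_{s_1}\cdots\mathcal L_{s_{L-1}}\,\mathcal L_{s_L}(\mu,2\mu-\eta)\mathsf k_+\Psi]\Big\}.$$
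The prime shifts all $s_j$ by $\eta$, and omitted arguments are $(\mu,\mu)$.

Each Lax operator now acts only on the factor $\phi_\mu$ of $T$ or $\Psi$ containing its variable. In the bulk this factor has the form $F_\alpha(w-c)F_\mu(w-c')$, and (4.5) gives
$$(\mathcal L\phi_\mu)|c\rangle=-\sin2\mu\,|c'\rangle\phi_{\mu+\eta},\qquad\langle c'|(\mathcal L\phi_\mu)=\sin2\alpha\,\langle c|\phi_{\mu-\eta}.$$
At the ends, (2.1) and (4.1) give $\sum_\epsilon\epsilon|s+2\epsilon u\rangle\varpi_+(s-\epsilon u)=-2\sin2u\;\mathsf k(u)|s\rangle$. Hence $R_-=\mathsf k_-\mathcal L_{s_0}\phi_\mu$ and $R_+=(\mathcal L_{s_L}\phi_\mu)\mathsf k_+$ satisfy
$$R_-|z_1'\rangle=\tfrac12\sin2\mu\sin(2\mu+\delta)\sin(2\mu-\delta)|s_0\rangle\phi_{\mu+\eta},\qquad\langle s_0|R_-=-\cos2\mu\sin2\alpha\,\langle z_1'|\phi_{\mu-\eta},$$
$$R_+|s_L\rangle=-\cos2\alpha\sin2\mu\,|z_L'\rangle\phi_{\mu+\eta},\qquad\langle z'_L|R_+=\tfrac12\sin^32\alpha\,\langle s_L|\phi_{\mu-\eta}.$$
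So the matrix under the trace has right eigenvector $|s_L\rangle$ and left eigenvector $\langle s_L|$. Since $\langle s_L|s_L\rangle=0$, its trace is the sum of the two eigenvalues, which are $\sin(2\alpha-2\mu)\rho_\pm\,(T\Psi)_{\mu\pm\eta}$.

Finally, by (4.5) the normalizing value of $T\Psi$ is multiplied by $g(y)$ under $y\to y-2\eta$, and by $g^*(x)$ under $x\to x+2\eta$. Both shifts give the same unnormalized sum. This proves (4.4). ∎

### 4.2 The inversion identity

Put $Q=\langle\Omega|\mathsf Q|\Omega\rangle$ and
$$A=\Delta_+\frac{Q(P^1)}{Q(P)},\qquad D=\Delta_-\frac{Q(P^{-1})}{Q(P)},\qquad\chi=\frac DA .$$
Then
$$A+D=\tau(\mu),\qquad A(P)D(P^1)=\rho(\mu):=\rho_+(\mu)\rho_-(\mu+\eta),\tag{4.6}$$
and $\rho$ is even. Define
$$\mathcal J=\Big(\frac{N\sin x\,\sin y\,\sin2N\mu}{\sin Nx\,\sin Ny\,\sin2\mu}\Big)^M\frac{\tan2N\mu}{N\tan2\mu},\qquad\Gamma=\gamma^{-2M}\frac{1-r^2\gamma^2}{1-r^2\gamma^{-2}} .$$

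**Theorem 4.1.** *The vector $\Omega$ is an eigenvector of every $\mathsf Q(P)$, and*
$$Q(P)Q(SP)=\mathcal J(P)\Big[1+\Gamma\sum_{j=1}^{N-1}\chi(P^1)\cdots\chi(P^j)\Big].\tag{4.7}$$

The proof is in Appendix A.

## 5 Thermodynamic limit

Define $\sigma_0$ and $v(\sigma)\ge0$ by $\tanh2N\sigma_0=k'$ and $\cosh v=k'\coth2N|\sigma|$ for $|\sigma|\le\sigma_0$. Put
$$f_b(\mu)=-\frac2\pi\int_{-\sigma_0}^{\sigma_0}v\,\cot2(\mu-i\sigma)\,d\sigma,\qquad f_r(\mu)=\frac1\pi\int_{-\sigma_0}^{\sigma_0}\log\frac{1+r^2e^{2v}}{1+r^2e^{-2v}}\,\cot2(\mu-i\sigma)\,d\sigma .$$
For imaginary $r$, the logarithm is the limit from $\operatorname{Re}r>0$. Further, put
$$B_b=\sum_{j=1}^{N-1}\frac jNf_b(\mu+j\eta),\qquad B_r=\sum_{j=1}^{N-1}\frac jN\Big[f_r(\mu+j\eta)-\log\frac{\sin(2\mu+2j\eta+\delta)}{\sin(2\mu+2j\eta)}\Big],$$
$$\beta_b=B_b-\frac12\log\frac{\sin2N\mu}{N\sin2\mu},\qquad\beta=M\beta_b+B_r-\frac12\log\frac{\tan2N\mu}{N\tan2\mu},\qquad\Theta(w)=\sum_{j=1}^{N-1}\frac jN\log g(w-2j\eta).$$
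Finally, define the linear functional
$$\mathcal E[\phi]=-\frac12\phi'(0)+\frac N{\pi k'}\int_0^{\sigma_0}\sinh v(\sigma)\,\frac d{d\sigma}\big[\phi(i\sigma)+\phi(-i\sigma)\big]d\sigma .$$

**Theorem 5.1.** *Fix $N\ge2$, $0<\varphi<\pi/2$ and $r$. There is $c>0$ such that the following hold as $L\to\infty$.*

*I) The ground state energy of (1.1) is*
$$E_0=(L+1)e_b+2e_{\rm fix}+\mathcal E[B_r]+O(e^{-cL}),$$
*where*
$$e_b=-(N-1)\tan\varphi+2\sum_{j=1}^{N-1}\frac jN\cot\frac{\pi j}N+2\mathcal E[\beta_b],$$
$$e_{\rm fix}=\frac{2N}\pi\int_0^{\sigma_0}\sqrt{\frac1{\sinh^22N\sigma}-\tan^2\varphi}\;\Big(\frac1{\sinh4\sigma}-\frac N{\sinh4N\sigma}\Big)d\sigma .\tag{5.1}$$

*II) For real $P$ with $0<x<\eta$, $0<\mu<\eta$ and $\gamma>\operatorname{Re}r$, every term of (4.2) is positive. The largest eigenvalue of $\mathsf Q(P)$ is $Q(P)$, and*
$$\begin{aligned}\log Q(P)={}&M\log\frac{N\sin x}{\sin Nx}+\Theta(x)-\Theta(y)+MB_b(\mu)+B_r(\mu)\\&-\frac\gamma\pi\int_0^\infty\frac{\beta(i\sigma)+\beta(-i\sigma)}{\gamma^2+s^2}\,ds+O(e^{-cL}),\end{aligned}\tag{5.2}$$
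*where $\tanh2N\sigma=2k's/(1+s^2)$. The error is uniform in $P$.*

Thus $e_{\rm fix}$ is the energy of one fixed wall, and $\mathcal E[B_r]$ carries the whole dependence on the boundary field. The proof compares $A$ with an explicit function while the parameters move away from zero temperature.

### 5.1 The comparison function

Let $\mathcal D$ be the part of the curve with $\operatorname{Re}\gamma\ge0$ and $0\le\operatorname{Re}x<\eta$. The coordinate $e^{4i\mu}$ identifies $\mathcal D$ with the sphere cut along the slits $I_j=j\eta+i[-\sigma_0,\sigma_0]$, $j\in\mathbb Z_N$, with both banks included. On the right and left banks, $\gamma=-i\operatorname{sgn}(\sigma)e^{\pm v}$. The map $S$ preserves $I_0$ and sends $\gamma$ to $-\gamma$.

We use the following *path* of parameters. First, at $r=0$, the modulus $k'$ increases from $0$ (excluded) to its given value. Then $r$ moves linearly to its given value. All constants below are uniform on this path and independent of $L$.

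Define $f$ by $e^{f}=g(y)\sin(2\mu+\delta)/\sin2\mu$. This function has no zero or pole on $\mathcal D\setminus I_0$. Indeed, the only candidate is $(x,y)=(\eta-\vartheta_1,\eta-\vartheta_2)$ for $r>0$, where a zero and a pole cancel. As $k'\to0$, $e^f\to1$ away from $I_0$. This fixes a single-valued branch of $f$ along the whole path. The product formula for sines gives
$$\sum_{j=0}^{N-1}f(P^j)=-M\log\gamma+\log\frac{1+r\gamma}{1+r/\gamma}.\tag{5.3}$$

The function $f_\infty=Mf_b+f_r$ satisfies the same sum rule. By Plemelj's formula, its jump on $I_0$ is that of the right side of (5.3), so the rule holds up to a constant. Both sides take opposite values at $\mu=\pm i\infty$, so the constant is zero.

Hence $d=f_\infty-f$ satisfies $\sum_jd(P^j)=0$, which also shows that $d$ extends continuously to $I_0$. Put
$$A_\infty=\Delta_+e^{d},\qquad\chi_\infty=\frac{\Delta_-}{\Delta_+}e^{-d(P)-d(P^{-1})}.$$
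The function $A_\infty$ is $e^{f_\infty}$ times a trigonometric function of $\mu$, so it jumps only on $I_0$. Let $N'=\lfloor N/2\rfloor$.

**Lemma 5.1.** *There are disjoint open rectangles $U_j=U_0+j\eta$, containing the slits along the whole path, and constants $C,c>0$ such that:*

*a) $|\chi_\infty|\le Ce^{-cL}$ on $U_j$ for $1\le j\le N'$, and $|\chi_\infty|^{-1}\le Ce^{-cL}$ on $U_j$ for $1-N'\le j\le0$;*

*b) $(1+|\Gamma|)\,|\chi_\infty(P^1)\cdots\chi_\infty(P^j)|\le Ce^{-cL}$ for $P\in I_0$ and $1\le j\le N-1$.*

The proof is in Appendix B.

### 5.2 Proof of Theorem 5.1

*Step 1: an a priori estimate.* By Lemma A.1, $Q$ is holomorphic on $\mathcal D$. Call a point of the path *good* if $Q$ has a continuous logarithm on $\mathcal D$ and
$$\nu(P)=\log Q(P^1)-\log Q(P)-d(P)$$
satisfies $|\nu|\le1$. At such a point,
$$A=A_\infty e^\nu,\qquad\chi=\chi_\infty e^{-\nu(P)-\nu(P^{-1})},\qquad\sum_j\nu(P^j)=0 .$$
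In particular Lemma 5.1 holds for $\chi$, with a larger $C$. We claim that $\nu=O(e^{-cL})$ for large $L$.

For $1\le j\le N'$, the relation $\tau=A(1+\chi)$ shows that $\nu+\log(1+\chi)$ has no jump across $I_j$. A jump in $2\pi i\mathbb Z$ is excluded because the banks meet at the endpoints. For $-N'\le j\le-1$, the relation
$$\tau(\mu+\eta)=\frac{\rho(\mu)}{A(P)}\Big(1+\frac1{\chi(P^1)}\Big)$$
shows the same for $\nu-\log(1+1/\chi(P^1))$.

These two ranges cover all $j\neq0$ modulo $N$. So on each such $U_j$, the function $\nu$ is the sum of a function holomorphic across the slit and a remainder $\varepsilon_j=O(e^{-cL})$. By the sum rule, this also holds on $U_0$.

Choose fixed smooth cutoffs $\kappa_j$, supported in $U_j$ and equal to $1$ near the slits. Then $\nu-\sum_j\kappa_j\varepsilon_j$ is smooth on the sphere, and its $\bar\partial$-derivative is $O(e^{-cL})$. By the Cauchy–Pompeiu formula it is constant up to $O(e^{-cL})$. The sum rule bounds the constant, which proves the claim.

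*Step 2: all points are good.* Fix $L$ so large that Step 1 gives $|\nu|\le\frac12$ and, at good points, the bracket in (4.7) is within $\frac12$ of $1$ on $I_0$. The good set is then open. It contains the beginning of the path, because $Q\to1$ (Lemma A.1) and $d\to0$ uniformly as $k'\to0$.

It is also closed. At good points, $|Q(P)Q(SP)|\ge|\mathcal J|/2$ on $I_0$, where $\mathcal J$ does not vanish. The ratio $|Q(P^1)/Q(P)|$ is locally uniformly bounded above and below. So a limit of such functions $Q$ has no zero on $\partial\mathcal D$. By Hurwitz's theorem it has none inside, and the logarithm and the bound on $\nu$ pass to the limit. Hence the whole path is good.

*Step 3: the free energy.* If $\sum_j\phi(P^j)=0$, then $\sum_{j=1}^{N-1}\frac jN\phi(P^j)$ increases by $\phi(P)$ under $P\to P^1$. Therefore
$$\mathsf n=\log Q(P)-\sum_{j=1}^{N-1}\frac jN(d+\nu)(P^j)-\Theta(x)-M\log\frac{N\sin x}{\sin Nx}$$
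depends only on $\gamma$. It is holomorphic for $\operatorname{Re}\gamma>0$ and continuous on the closure, since no sine in $\Theta(x)$ vanishes for $0\le\operatorname{Re}x<\eta$.

On $I_0$ and on the real segment in II), we have $\sum_j\frac jNd(P^j)=MB_b+B_r-\Theta(y)$, with compatible branches and $\log Q(P_0)=0$. So (4.7) and Lemma 5.1b) give, on the imaginary axis,
$$\mathsf n(\gamma)+\mathsf n(-\gamma)=-\beta(\mu)-\beta(-\mu)+O(e^{-cL}).$$
At real $\gamma>0$ the Poisson kernel is even, so these data determine $\mathsf n(\gamma)$ up to $O(e^{-cL})$. This proves (5.2).

In the stated range, $W(n)$, $W_1(n)W_2(n)$ and $\overline W(-n)$ are positive for $0\le n<N$, and $\mathfrak m>0$. The positive eigenvector $\Omega$ therefore belongs to the largest eigenvalue.

*Step 4: the energy.* Near $P_0$, the operator $\mathsf Q$ is a combination, with bounded coefficients, of $N$ products of $O(L)$ local factors $1+O(\mu)$. It is thus bounded on $|\mu|\le1/L$. By (4.3) and Cauchy's estimate, for $L|\mu|$ small,
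$$\log Q=-\mu\Big(2E_0+\sum_ih(\vartheta_i)\Big)+O(L^2\mu^2).$$
Now expand (5.2) using $1/\gamma=N\mu/k'+O(\mu^3)$. Substituting $s=e^{\pm v}$ and integrating by parts gives
$$\log Q=2\mu\big(\Theta'(0)-\mathcal E[\beta]\big)+O(L\mu^2)+O(e^{-cL}).$$
Summation by parts in (3.1), with $\sum_i\tan N\vartheta_i=M\tan\varphi$, gives
$$2\Theta'(0)=-\sum_ih(\vartheta_i)+M(N-1)\tan\varphi-2M\sum_{j=1}^{N-1}\frac jN\cot\frac{\pi j}N .$$
Comparing the two expansions at $\mu=e^{-cL/2}$ proves I), with a smaller $c$. The last term of $\beta$ contributes $2e_{\rm fix}$. ∎

### 5.3 Surface critical behaviour

The distance from the critical point is measured by $k^2$.

**Corollary 5.1.** *For $N\ge3$, as $k\to0$,*
$$e_{\rm fix}(\varphi)-e_{\rm fix}(0^+)\sim\frac{\Gamma(-\frac12-\frac1N)}{2^{1+2/N}\sqrt\pi\;\Gamma(1-\frac1N)}\,(k^2)^{(N+2)/2N},$$
*where $\Gamma$ here denotes Euler's function.*

*Proof.* In (5.1) use the variable $u=1/\sinh2N\sigma$. The measure multiplying the square root has a density bounded by $Cu^{2/N-1}$, and asymptotic to $\pi^{-1}2^{1-2/N}u^{2/N-1}$ as $u\to0$. Put $u=w\tan\varphi$ and apply dominated convergence to the difference. The constant follows from
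$$\int_0^\infty\Big(\sqrt{(w^2-1)_+}-w\Big)w^{2/N-1}dw=\frac{\sqrt\pi\,\Gamma(-\frac12-\frac1N)}{4\,\Gamma(1-\frac1N)} .\qquad∎$$

For $N=3$ the exponent is $5/6$, the value that scaling predicts for the three-state Potts model. Two further checks are available. For $N=2$ and $\varphi\to0$, Theorem 5.1 gives the critical Ising values $e_b=-4/\pi$ and $2e_{\rm fix}=1-2/\pi$. For any $N$ and $k'\to0$, the expansions of $e_b$ and $e_{\rm fix}$ agree through order $k'$ with second-order perturbation theory; in particular $2e_{\rm fix}\sim k'(N^2-1)/6N$.

## 6 Conclusions

General non-diagonal $K$-matrices admit local cyclic Hamiltonians once the central elements satisfy the stationarity conditions (3.2). For the family (1.1), the same algebra leads to the exact bulk and surface energies at all $0<k'<1$.

We have not shown that (3.2) is necessary for the existence of some local Hamiltonian. The thermodynamic analysis also leaves out the case $\varpi_+\ne\varpi_-$, where the Perron–Frobenius argument is unavailable. Excited states and form factors remain open.

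## Appendix A. Proof of the inversion identity

**Lemma A.1.** *The entries of $\mathsf Q(P)$ are holomorphic on $\mathcal D$. The poles of $\mathsf Q(SP)$ on $\mathcal D$ are bounded, with multiplicity, by the zeros of*
$$\prod_{i=1}^M\prod_{j=1}^{N-1}\sin(y+\vartheta_i+(2j-1)\eta).$$
*For fixed $L$ and $r=0$, $Q\to1$ uniformly on $\mathcal D$ as $k'\to0$.*

*Proof.* The function $\mathfrak m^2=(1-2k\gamma+\gamma^2)/(1+2k\gamma+\gamma^2)$ is finite and nonzero on $\mathcal D$, except where $y=\pm i\infty$. At those two points, $|W_i(n)|\asymp e^{n|\operatorname{Im}y|}$ and $|\overline W(n)|\asymp e^{-n|\operatorname{Im}y|}$. These factors cancel in (4.2), and likewise for $SP$.

Elsewhere we may choose the period of each weight freely. For $P$, use $W_i(n)$ and $\overline W(-n)$ with $0\le n<N$. Their denominators do not vanish for $0\le\operatorname{Re}x<\eta$. For $SP$, use $W_i(n)$ and $\overline W(n)$. The only denominators that can vanish are the stated ones.

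Let $r=0$ and $k'\to0$. By (3.1), $k'[h(\vartheta+2\eta n)-h(\vartheta)]\to-2n$ for $0\le n<N$. So $\Omega$ tends to the configuration $n=0$. On $\partial\mathcal D$ we have $|\mathfrak m|=1$, and all weights are uniformly bounded. For $0<m<N$, the numerator of $W(m)\overline W(m-N)$ is $\pm2^{1-N}\sin Ny+o(1)$, which tends to $0$ there. Hence
$$\mathsf Q_{00}=\Big(\sum_mW(m)^2\overline W(m)^2\Big)^{L+1}\to1$$
on $\partial\mathcal D$. The maximum principle finishes the proof. ∎

*Proof of Theorem 4.1.* Put $\zeta(P)=A(P)A(SP)/\rho(\mu)$. By (4.4),
$$\zeta=\mathsf c(P)\frac{Q(P^1)Q(SP^{-1})}{Q(P)Q(SP)},\qquad\mathsf c=\frac{\sin(2\mu+\delta)\sin(2\mu-\delta)}{\sin^22\mu}\,g(y)g^*(y).$$
Formula (5.3), used for $r$ and $-r$, gives $\prod_j\zeta(P^j)=\prod_j\mathsf c(P^j)=\Gamma$.

From (4.6) and $\tau(\mu+\eta)=\tau(-\mu)$ we obtain
$$1-1/\zeta(P^1)=\chi(P^1)\,(\zeta(P)-1).\tag{A.1}$$
Let $\Sigma$ be the sum in (4.7). Telescoping (A.1) gives $(1-1/\zeta)(1+\Sigma)=1-1/\Gamma$. So the Wronskian $\mathcal W=Q(P)Q(SP)(1-\zeta)$ satisfies
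$$\mathcal W\,(1+\Gamma\Sigma)=Q(P)Q(SP)(1-\Gamma).\tag{A.2}$$
It therefore suffices to show that $\mathcal R=\mathcal W/(\mathcal J(1-\Gamma))$ equals $1$.

By (A.1) and direct substitution,
$$\frac{\mathcal W(P)}{\mathcal W(P^{-1})}=\frac{\mathsf c\,\Delta_-}{\Delta_+}=\frac{\mathcal J(P)}{\mathcal J(P^{-1})}.\tag{A.3}$$
Thus $\mathcal R$ is invariant under $P\to P^1$. It is also invariant under $S$, so it is an even rational function of $\gamma$.

Take $k'$ small, and then $r>0$ small. To exclude poles with $\operatorname{Re}\gamma\ge0$, it is enough to inspect one point of $\mathcal D$ above each $\gamma$, using Lemma A.1.

- Above $\gamma=\infty$, take $P_0$. There $\mathsf c=\Gamma=0$ and $\mathcal R=Q(P_0)^2=1$.
- Above $\gamma=0$, take $x=y=\eta-\vartheta$. There $\mathsf c$ has a pole of order $2L+2$, and $Q(SP^{-1})$ one of order at most $2L$. The pole of $\Gamma$ has order $4L+2$.
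- Above $\gamma=r$, take $y=\eta-\vartheta_2$. There $\mathsf c$ is regular, $Q(SP^{-1})$ has at most a simple pole, and $\Gamma$ has a simple pole.
- Above $\gamma=1$, take $\mu=\eta/2$. There $\mathcal W$ is regular, and the simple pole of $\mathcal J$ cancels the simple zero of $1-\Gamma$.

At the first three points, $Q(SP)$ is regular and $\mathcal J$ is finite and nonzero. Above any other $\gamma$, $\mathcal W$ is regular and $\mathcal J$ is finite and nonzero.

Only the remaining zeros of $1-\Gamma$ are left, and they are simple. By (A.2), $\mathcal W$ vanishes at such a zero provided $1+\Sigma$ is finite and nonzero. By (A.3),
$$\chi(P^1)\cdots\chi(P^j)=\frac{Q(P)Q(P^1)}{Q(P^j)Q(P^{j+1})}\cdot\frac{\mathcal J(P^j)}{\mathcal J(P)\,\mathsf c(P^1)\cdots\mathsf c(P^j)} .\tag{A.4}$$
For $r=0$ the zeros are roots of unity $\gamma\ne1$, independent of $k'$. Above each there is a point where $y$ and $\mu$ are of exact order $k'$. At that point the first factor in (A.4) tends to $1$, each $1/\mathsf c(P^i)$ is bounded, and $\mathcal J(P^j)/\mathcal J(P)=O(k')$. So $1+\Sigma\ne0$ for small $k'$, and this persists for small $r$.

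Hence $\mathcal R=1$ on an open set of parameters. Since $E_0$ is simple, the Taylor coefficients of $\mathcal R$ at $P_0$ are real-analytic in $(\varphi,r^2)\in(0,\pi/2)\times\mathbb R$. So $\mathcal R=1$ for all parameters, which proves (4.7).

It remains to show that $\Omega$ is an eigenvector. Take parameters in the same open set, let $w\perp\Omega$, and suppose $Q_w=\langle\Omega|\mathsf Q|w\rangle\not\equiv0$. This function satisfies the same Baxter equation as $Q$. Their Casoratian $\mathcal C$ obeys $\Delta_+\mathcal C(P)=\Delta_-\mathcal C(P^{-1})$. It must vanish, because $\prod_j(\Delta_+/\Delta_-)(P^j)=\Gamma\not\equiv1$.

Thus $Q_w$ has the same $A$, $\zeta$ and $\Sigma$ as $Q$. The pole analysis applies to it and gives
$$Q_w(P)Q_w(SP)(1-\zeta)=Q_w(P_0)^2\,\mathcal J(1-\Gamma)=0,$$
a contradiction. So $\Omega$ is an eigenvector of the symmetric matrix $\mathsf Q$. Analyticity extends this to all parameters. ∎

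## Appendix B. Proof of Lemma 5.1

Let $\chi^{(0)}$ be $\chi_\infty$ evaluated at $L=0$. The definitions give
$$|\chi_\infty|=|\chi^{(0)}|\,e^{-2L\psi},\qquad\psi(\mu)=\log\Big|\frac{\sin2\mu}{\sin2\alpha}\Big|+\operatorname{Re}\big[f_b(\mu)+f_b(\mu-\eta)\big].$$

*Positivity of $\psi$.* Extend $v$ by zero to $\mathbb R$. It increases with $k'$ and is strictly smaller than its value $v_1(\sigma)=\log\coth N|\sigma|$ at $k'=1$. The difference $v_1-v$ is continuous and positive. Put
$$\Pi_a(\sigma)=\frac2\pi\,\frac{\sin4a}{\cosh4\sigma-\cos4a},$$
so that $\operatorname{Re}f_b(a+i\sigma)=-(\Pi_a*v)(\sigma)$. For $0<a<\pi/2$ the Fourier transforms are
$$\hat\Pi_a(\xi)=\frac{\sinh(\frac\pi4-a)\xi}{\sinh\frac\pi4\xi},\qquad\hat v_1(\xi)=\frac\pi\xi\tanh\frac{\eta\xi}2 .$$
For $\mu=a+i\sigma$ with $\eta<a<\pi/2$, they imply
$$\log\Big|\frac{\sin2\mu}{\sin2\alpha}\Big|=\pi\int_{a-\eta}^a\Pi_{a'}\,da'=(\Pi_a+\Pi_{a-\eta})*v_1 .$$
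Consequently
$$\psi(a+i\sigma)=\big[(\Pi_a+\Pi_{a-\eta})*(v_1-v)\big](\sigma).\tag{B.1}$$
The kernel has the sign of
$$\sin(4a-2\eta)\,\big[\cosh4\sigma\cos2\eta-\cos(4a-2\eta)\big],$$
which is positive for $\eta<a<\frac\pi4+\frac\eta2$. There $\psi$ is positive, and it increases as $k'$ decreases.

On the line $a=\eta$, the limit of $\psi$ from the right is $(v_1-v)+\Pi_\eta*(v_1-v)>0$. The limit from the left is larger by $2v$. Also
$$\psi(\eta-\bar\mu)=-\psi(\mu),\tag{B.2}$$
so $\psi=0$ on $a=\eta/2$. In the strip between these two lines, $\psi$ is harmonic and bounded below. The minimum principle extends the lower bound to this strip.

Hence $\psi\ge c>0$ on thin rectangles $U_1,\dots,U_{N'}$, uniformly along the path. By (B.2), $\psi\le-c$ on $U_{1-N'},\dots,U_0$. For $\mu\in I_0$, the terms $n$ and $N+1-n$ of $\sum_{n=1}^j\psi(\mu+n\eta)$ cancel whenever both occur. The remaining terms are positive and include $n=1$, so this sum is at least $c$.

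*The prefactor.* For $r=0$ we have $|\chi_\infty|=|\tan2\alpha/\tan2\mu|\,e^{-M\psi}$, and a) follows. In the product over $P^1,\dots,P^j$, the prefactors telescope to $|\tan2\mu/\tan(2\mu+2j\eta)|$, which is bounded on $I_0$.

The rest of the path is compact, and $d$ at $L=0$ is bounded on it. The functions $\sin(2\alpha-2\mu)\Delta_\pm$ are holomorphic on $\mathcal D$ and continuous in the parameters. The first vanishes only on $I_0$, at $2\mu=\delta$, or where $\cos2\alpha=0$. The second vanishes only on $I_1$, at $2\alpha=\delta$, or where $\cos2\mu=0$. Since $0\le\operatorname{Re}\delta<2\eta$, thin rectangles avoid the relevant zeros. This proves a).

The product $\chi^{(0)}(P^1)\cdots\chi^{(0)}(P^j)$ is a bounded multiple of the second factor in (A.4) at $L=0$. That factor is bounded on $I_0$, because $\mathcal J$ is bounded on all slits and nonzero on $I_0$, while $\mathsf c$ does not vanish on the other slits. This proves b) without the factor $\Gamma$.

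Finally,
$$\chi_\infty(P^n)=\frac{\rho(\mu+(n-1)\eta)}{A_\infty(P^{n-1})A_\infty(P^n)} .$$
In the product over $1\le n\le j$, only $A_\infty(P)$ jumps across $I_0$. By (5.3), its ratio to the value on the opposite bank is $\Gamma$. So multiplying the product by $\Gamma$ gives its value on the opposite bank, which obeys the same bound. ∎
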